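\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\PP{\mathbb{P}}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\Ar{\mathrm{Ar}}
\def\hyp{\mathrm{hyp}}
\def\fix{\mathrm{fix}}
\def\hgt{\mathrm{ht}}

\numberwithin{equation}{section}

\begin{document}

\title{A sharp Schwarz lemma for the Arakelov metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Riemann surface of genus $h\geq 2$ carries both an Arakelov metric and a hyperbolic metric. Jorgenson and Kramer showed that the quotient of their area forms is bounded from above. We determine the best bound up to a factor $1+O(1/h)$, and we show that the Arakelov metric is the smaller of the two on all surfaces of genus $h$ if and only if $h\geq 3$. We also prove that the maximal Arakelov area in genus $h$ is $\pi h+O(\log h)$. As an application we find that the dualizing sheaf of a stable arithmetic surface of genus at least three is arithmetically ample for the hyperbolic metric. An explicit calculation shows that this fails in genus two.
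\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemann surface of genus $h\geq 2$. Choose holomorphic differentials $\eta_1,\ldots,\eta_h$ with $\frac{\sqrt{-1}}{2}\int_M\eta_i\bar\eta_j=\delta_{ij}$, and let $\mu=\frac{\sqrt{-1}}{2h}\sum_i\eta_i\bar\eta_i$ be the canonical probability measure. Write $g$ for the Green's function of $\mu$. In a local coordinate $z$ the \emph{Arakelov metric} \cite{ar} is $\rho^2|dz|^2$, where
\begin{equation}\label{defrho}
\log\rho(x)=\lim_{y\to x}\left[g(x,y)-\log|z(x)-z(y)|\right].
\end{equation}
This is the metric for which the adjunction formula holds on an arithmetic surface \cite{ar} \cite{fa} \cite{la}. We denote its area form by $\mu_\Ar$, and we call $A(M)=\int_M\mu_\Ar$ the \emph{Arakelov area}. The area form of the metric of constant curvature $-1$ is denoted by $\mu_\hyp$.

The curvature form of the Arakelov metric is explicit, but it determines the metric only up to a scalar. That scalar is fixed by (\ref{defrho}) and is hard to control. We are interested in the extremal problem of how large $\mu_\Ar/\mu_\hyp$ and $A(M)$ can be in a given genus. Explicit comparisons of the two metrics are needed in diophantine geometry, for instance in the quantitative Vojta inequality of J. Yu, X. Yuan and S. Zhou \cite{yyz}.

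The behavior of the Arakelov metric under degeneration was studied by R. Wentworth \cite{we}. J. Jorgenson and J. Kramer \cite{jk3} proved that $\sup_M\mu_\Ar/\mu_\hyp$ tends to zero at the boundary of the moduli space. Their heat kernel estimates \cite{jk1} \cite{jk2}, as presented in Sections 2 and 4 of \cite{zho}, give
\[ \frac{\mu_\Ar}{\mu_\hyp}\leq\frac14\exp\left(4\pi\int_1^\infty K_{\mathbb H}(t,0)\,dt\right)+o(1) \]
as $h\to\infty$, where $K_{\mathbb H}$ is the heat kernel of the hyperbolic plane. From these estimates C. Zhou \cite{zho} deduced the bound
\[ A(M)<36(h-1)\left(1366(h-1)\right)^{4/(h(h-1))}. \]
As far as we know, the optimal constant had not been found in either problem. Put
\begin{equation}\label{defC}
C_h=\frac{h}{h-1}\exp\left(\frac{(2h-1)\log h}{(h-1)^2}-\frac1{h-1}\right).
\end{equation}
Thus $C_2=16/e=5.88\ldots$ and $C_3=3.59\ldots$, and $C_h$ decreases to $1$.

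\begin{thmA}
On every compact connected Riemann surface of genus $h\geq2$ we have
\[ \mu_\Ar\leq\tfrac14\,C_h\,\mu_\hyp . \]
There is an absolute constant $c$ such that for each $h\geq 2$ the quotient $\mu_\Ar/\mu_\hyp$ is at least $\frac14C_he^{-c/h}$ at some point of some surface of genus $h$. Hence the supremum over all points of all surfaces of genus $h$ satisfies
\[ \sup\frac{\mu_\Ar}{\mu_\hyp}=\frac14+\frac{\log h}{2h}+O\left(\frac1h\right). \]
The inequality $\mu_\Ar<\mu_\hyp$ is valid on all surfaces of genus $h$ if and only if $h\geq3$.
\end{thmA}

The bound is also accurate in small genus: we will see that $C_2$ cannot be replaced by $5.46$.

The upper bound comes from an exact formula for the logarithm of $\mu_\Ar/\mu_\hyp$, obtained by averaging $g$ over a disk in the universal cover which has the same area as $M$. As in L. Ahlfors's proof of the Schwarz lemma \cite{ah}, we evaluate this formula at a maximum of the quotient. Spreading out a point mass and using the positivity of energy is a familiar device, which underlies Elkies's lemma (\cite{la}, Section VI.5). Positivity of the Dirichlet form was also used recently by R. Wilms \cite{wi} to bound the Kawazumi-Zhang invariant.

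Integrating the inequality in Theorem A bounds the area, and the resulting leading term turns out to be the correct one.

\begin{thmB}
Let $A_h$ be the supremum of $A(M)$ over all compact connected Riemann surfaces of genus $h$. Then $A_h\leq\pi(h-1)C_h$, and
\[ A_h=\pi h+O(\log h) \]
as $h\to\infty$. Any sequence of surfaces with $h\to\infty$ and $A(M)\sim\pi h$ converges to the hyperbolic plane in the sense of Benjamini and Schramm.
\end{thmB}

For the lower bound we use results of M. Magee, D. Puder and R. van Handel \cite{mpv} on random covers. We do not determine the second term of $A_h$. Our upper bound for it is $2\pi\log h+O(1)$.

Now let $X$ be a smooth projective curve of genus $h$ over $\bar\qq$. Let $\bar\omega_\hyp$ be the relative dualizing sheaf of a stable model, equipped with the hyperbolic metric at all archimedean places, and let $\hgt_\hyp$ be the associated absolute height on $X(\bar\qq)$.

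\begin{thmC}
The infimum of $\hgt_\hyp(P)$ over all curves $X$ of genus $h\geq2$ and all $P\in X(\bar\qq)$ lies between $\log2-\frac12\log C_h$ and $\log2$. If $h\geq3$ then $\bar\omega_\hyp$ is arithmetically ample. If $h=2$ then it need not be nef: the point at infinity of $y^2=x^5-1$ has negative height.
\end{thmC}

Section \ref{prelim} fixes the notation. The averaging formula and all upper bounds for the Arakelov metric are in Section \ref{upper}. Section \ref{cyclic} constructs cyclic covers of the projective line which are almost extremal for Theorem A, and Section \ref{random} completes the proof of Theorem B. We turn to arithmetic surfaces in Section \ref{arith}. The assertions about genus two are verified in Section \ref{example}.

\section{Preliminaries}\label{prelim}

Throughout we write $n=h-1$. We let $\DD$ be the open unit disk and $dA$ the euclidean area element. We put $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, so that $dd^c\log|z|=\delta_0$. The Green's function is symmetric and satisfies
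\begin{equation}\label{green}
dd^c_y\,g(x,y)=\delta_x-\mu,\qquad\int_Mg(x,y)\,\mu(y)=0 .
\end{equation}
In a coordinate chart the function $g(x,y)-\log|z(x)-z(y)|$ is smooth, and by \cite{ar} we have
\begin{equation}\label{curv}
dd^c\log\rho=2n\,\mu .
\end{equation}

Let $\nu=\mu_\hyp/(4\pi n)$ be the hyperbolic probability measure, and define a smooth function $u$ on $M$ by
\begin{equation}\label{defu}
\mu_\Ar=\tfrac14e^{2u}\mu_\hyp,\qquad\textrm{so that}\quad A(M)=\pi n\int_Me^{2u}\,\nu .
\end{equation}
In the coordinate given by a universal covering $\DD\to M$ we have
\begin{equation}\label{ulocal}
\nu=\frac{dA}{\pi n(1-|z|^2)^2},\qquad u=\log\rho+\log(1-|z|^2).
\end{equation}
Let $d$ be the hyperbolic distance on $\DD$, and put
\[ [z,w]=\left|\frac{z-w}{1-\bar zw}\right|=\tanh\frac{d(z,w)}2 . \]
The function $\log[z,w]$ is negative. It is subharmonic in each variable, and harmonic in each variable off the diagonal. Its mean over the circle $|z|=r$ is $\log\max(r,|w|)$.

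For a signed measure $\xi$ with bounded density on $M$ we define the energy
\[ E(\xi)=-\int_{M\times M}g(x,y)\,\xi(x)\,\xi(y). \]
By (\ref{green}) it does not change if we add a multiple of $\mu$ to $\xi$. Suppose that $\xi=f\nu$ has total mass zero. Then $\psi=-\int g(\cdot,y)\xi(y)$ solves $\Delta\psi=f/(2n)$, where $\Delta$ is the non-negative hyperbolic Laplacian, and $E(\xi)=\int\psi f\,\nu$. With $\lambda_1$ the first positive eigenvalue of $\Delta$ we obtain
\begin{equation}\label{energy}
0\leq E(f\nu)\leq\frac1{2n\lambda_1}\int_Mf^2\,\nu .
\end{equation}
In particular $E$ is a positive semi-definite quadratic form.

\section{Upper bound}\label{upper}

Let $B\subset\DD$ be the disk $|z|^2<n/h$. Its hyperbolic radius $R$ satisfies $\cosh R=2n+1$. Let $\sigma$ be the restriction to $B$ of the measure $\nu$ in (\ref{ulocal}). Then $\sigma$ is a rotation invariant probability measure, under which $t=|z|^2/(1-|z|^2)$ is uniformly distributed on $[0,n]$. We put
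\begin{equation}\label{defkappa}
\kappa=-\iint\log[z,w]\,\sigma(z)\sigma(w)-\frac1n\int\log(1-|z|^2)\,\sigma(z).
\end{equation}

\begin{prop}\label{kappa}
We have $\kappa=\frac12\log C_h$. This number decreases with $h$, and
\[ \kappa=\frac{\log h}h+O\left(\frac{\log h}{h^2}\right),\qquad\int\log|z|\,\sigma(z)\geq-\kappa . \]
\end{prop}

\begin{proof}
Note that $-\log|z|=\frac12\log(1+1/t)$ and $-\log(1-|z|^2)=\log(1+t)$. The larger of two independent copies of $t$ has density $2t/n^2$. Hence
\begin{align*}
\kappa&=\frac1{n^2}\int_0^n\left(t\log(1+1/t)+\log(1+t)\right)dt\\
&=\frac12\log\frac hn+\frac{n-\log h}{2n^2}+\frac{h\log h-n}{n^2}.
\end{align*}
This equals $\frac12\log C_h$, and the expansion follows. After the substitution $t=ns$ the integrand on $[0,1]$ becomes $s\log(1+1/(ns))+\log(1+ns)/n$, which decreases with $n$. Finally
\[ -\int\log|z|\,\sigma(z)=\frac12\log\frac hn+\frac{\log h}{2n}=\kappa-\frac{h\log h-n}{2n^2}\leq\kappa .\qedhere \]
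\end{proof}

For $x\in M$ choose a universal covering $p\colon\DD\to M$ with $p(0)=x$, and let $\Gamma$ be its deck group. Put $\sigma_x=p_*\sigma$. For $\gamma\in\Gamma$ with $\gamma\neq1$ we set $d_\gamma=d(0,\gamma0)$ and
\[ L_\gamma=\iint\log[z,\gamma w]\,\sigma(z)\sigma(w)-\log[0,\gamma0]. \]
The properties of $\log[z,w]$ listed in Section \ref{prelim}, applied to one variable at a time, give
\begin{equation}\label{Lbounds}
0\leq L_\gamma\leq-\log\tanh(d_\gamma/2),\qquad L_\gamma=0\quad\textrm{if } d_\gamma>2R .
\end{equation}
So $L(x)=\sum_{\gamma\neq1}L_\gamma$ is a finite sum of non-negative terms. Neither $\sigma_x$ nor $L(x)$ depends on the choice of $p$.

\begin{prop}\label{formula}
For every $x\in M$ we have
\[ u(x)+\frac1n\left(u(x)-\int_Mu\,\sigma_x\right)=\kappa-E(\sigma_x)-L(x). \]
\end{prop}

\begin{proof}
View $\rho$ as a function on $\DD$ by means of $p$, and consider
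\[ H(z,w)=g(p(z),p(w))+\frac{\log\rho(z)+\log\rho(w)}{2n}-\sum_{\gamma\,:\,d(0,\gamma0)\leq2R}\log[z,\gamma w]. \]
The logarithmic singularities cancel near $\bar B\times\bar B$, so $H$ is smooth there. By (\ref{green}) and (\ref{curv}) it is harmonic in each variable. As $\sigma$ is rotation invariant, it follows that $\iint H\,\sigma\sigma=H(0,0)$. By (\ref{defrho}) the limit of $g(p(z),p(w))-\log[z,w]$ at $(0,0)$ is $\log\rho(0)=u(x)$. The mean value identity therefore reads
\[ -E(\sigma_x)+\frac1n\int\log\rho\;\sigma-\iint\log[z,w]\,\sigma(z)\sigma(w)-L(x)=u(x)+\frac{u(x)}n . \]
Now substitute $\log\rho=u-\log(1-|z|^2)$ and use (\ref{defkappa}).
\end{proof}

All our upper bounds follow from this formula. Let $r(x)$ be the hyperbolic injectivity radius at $x$.

\begin{thm}\label{schwarz}
We have $u\leq\kappa$ on $M$, that is, $\mu_\Ar\leq\frac14C_h\,\mu_\hyp$. Moreover
\[ \mu_\Ar(x)\leq\tfrac14\,C_h^{3/2}\tanh(r(x))\,\mu_\hyp(x) \]
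for every $x\in M$.
\end{thm}

\begin{proof}
Apply Proposition \ref{formula} at a point $x$ where $u$ is maximal. As $\sigma_x$ is a probability measure we have $u(x)\geq\int u\,\sigma_x$. Since $E(\sigma_x)$ and $L(x)$ are non-negative, we get $u(x)\leq\kappa$.

Now let $x$ be arbitrary. Inserting $\int u\,\sigma_x\leq\kappa$ in Proposition \ref{formula} gives
\[ u(x)\leq\kappa-\frac nhL(x)\leq\kappa-\frac12L(x). \]
Choose $\gamma$ with $d_\gamma=2r(x)$. For every $w$ we have
\[ \int\log[z,\gamma w]\,\sigma(z)\geq\int\log|z|\,\sigma(z)\geq-\kappa . \]
Hence $L(x)\geq L_\gamma\geq-\kappa-\log\tanh r(x)$, and so $2u(x)\leq3\kappa+\log\tanh r(x)$.
\end{proof}

For $h\geq3$ we have $C_h\leq C_3<4$, and therefore $\mu_\Ar<\mu_\hyp$. By integration we find
\begin{equation}\label{areaupper}
A(M)\leq\pi nC_h=\pi h+2\pi\log h+O(1).
\end{equation}
If $A(M)\sim\pi h$ along a sequence with $h\to\infty$, the second inequality of Theorem \ref{schwarz} forces $\int_M\tanh(r)\,\nu\to1$. Then $\nu\{r\leq T\}\to0$ for each fixed $T$, which is Benjamini-Schramm convergence to the hyperbolic plane.

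\section{Cyclic covers}\label{cyclic}

Here we prove the lower bound in Theorem A. All implied constants in this section are absolute.

Put $N=2h+1$, and let $b$ be an integer such that $b(b+1)$ is prime to $N$. Let $M_b$ be the compact Riemann surface of
\[ y^N=w^b(w-1)^{-b-1}. \]
The map $w\colon M_b\to\PP^1$ is cyclic of degree $N$. It is totally ramified over $0,1,\infty$ and unramified elsewhere, so $M_b$ has genus $h$. Let $P$ be the point over $\infty$. For $1\leq k\leq N-1$ consider the fractional parts
\[ \alpha_k=k/N,\qquad\beta_k=\{bk/N\},\qquad\beta'_k=\{-(b+1)k/N\}. \]
They lie in $(0,1)$ and have sum $1$ or $2$. Replacing $k$ by $N-k$ exchanges the two cases, so the set $\Phi$ of those $k$ for which the sum is $1$ has $h$ elements.

For $k\in\Phi$ the differential $w^{\beta_k-1}(w-1)^{\beta'_k-1}dw$ is $y^k$ times a rational differential in $w$. It is square integrable, hence holomorphic on $M_b$. These $h$ differentials belong to distinct characters of the deck group, so they form an orthogonal basis. It follows that $\mu=w^*m/N$, where
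\[ m=\frac1h\sum_{k\in\Phi}m_k,\qquad m_k=Z_k^{-1}|w|^{2\beta_k-2}|w-1|^{2\beta'_k-2}\,dA, \]
and the constant $Z_k$ makes $m_k$ a probability measure on $\cc$. We put
\[ \theta_k=\left(1+\frac{\alpha_k}{\beta_k}+\frac{\alpha_k}{\beta'_k}\right)^{-1}\quad(k\in\Phi),\qquad\theta_k=0\quad(k\notin\Phi). \]

\begin{prop}\label{uP}
On $M_b$ we have
\[ u(P)\geq\frac1h\sum_{k=1}^{N-1}\frac{\theta_k}k-O\left(\frac1h\right). \]
\end{prop}

\begin{proof}
Let $U(w)=\int\log|w-w'|\,m(w')$ and $I=\int U\,m$. On $\PP^1$ we have $dd^cU=m-\delta_\infty$, so (\ref{green}) gives $g(P,\cdot)=(I-U\circ w)/N$. Also $U(w)=\log|w|+o(1)$ as $w\to\infty$. In the coordinate $z=w^{-1/N}$ we therefore have $\log\rho(P)=I/N$. This coordinate identifies the open set $|w|>1$ of $M_b$ with $\DD$. By the Schwarz-Pick lemma the hyperbolic metric at $P$ is at most $4|dz|^2$, and hence
\begin{equation}\label{uI}
u(P)\geq I/N .
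\end{equation}

To estimate $I$ we fix $k\in\Phi$ and drop the index. The density of $Z_km_k$ is
\begin{align*}
&|w|^{2\beta-2}(1+O(|w|))&&\textrm{on } |w|<1/2,\\
&|w-1|^{2\beta'-2}(1+O(|w-1|))&&\textrm{on } |w-1|<1/2,\\
&|w|^{-2\alpha-2}(1+O(1/|w|))&&\textrm{on } |w|>2,
\end{align*}
and it is bounded elsewhere. In each line the second factor is also bounded below by a positive constant. Writing $\Sigma=1/\alpha+1/\beta+1/\beta'$ we obtain
\[ Z_k=\pi\Sigma+O(1),\qquad Z_k^{-1}=O(1/\Sigma),\qquad Z_k\int\log^+|w|\,m_k=\frac\pi{2\alpha^2}+O(1). \]
Since $\theta_k=1/(\alpha\Sigma)\leq1$, this gives $\int\log^+|w|\,m_k=\theta_k/(2\alpha)+O(1)$. Thus
\begin{equation}\label{logplus}
2\int\log^+|w|\,m=\frac Nh\sum_k\frac{\theta_k}k+O(1).
\end{equation}

The $\beta_k$ are distinct multiples of $1/N$, and $\sum_{j\geq1}je^{-j\epsilon}\leq\epsilon^{-2}$ for $\epsilon>0$. So on $|w|<1/2$ the density of $m$ is at most a constant times
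\[ \frac1h\sum_{j\geq1}\frac jN|w|^{2j/N-2}=O\left(\frac1{|w|^2\log^2|w|}\right). \]
The same argument applies at $1$ and at $\infty$. Hence $m$ is dominated by a fixed finite measure $m_0$, independent of $N$ and $b$, whose density has this shape in local coordinates at the three points and is bounded away from them. The measure $m_0$ has finite logarithmic energy on the sphere, because the disk of radius $e^{-s}$ around each of the three points has mass $O(1/s)$ and $\int_1^\infty s^{-2}ds<\infty$.

Let $\chi(w,w')=|w-w'|(1+|w|^2)^{-1/2}(1+|w'|^2)^{-1/2}$ be the chordal distance. As $\chi\leq1$ we get
\[ I=\int\log(1+|w|^2)\,m+\iint\log\chi\;m\,m\geq2\int\log^+|w|\,m+\iint\log\chi\;m_0m_0 . \]
The last integral is an absolute constant. Combine this with (\ref{uI}) and (\ref{logplus}).
\end{proof}

\begin{prop}\label{chooseb}
One can choose $b$ so that $\sum_{k=1}^{N-1}\theta_k/k\geq\log N-O(1)$.
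\end{prop}

\begin{proof}
Let $\delta_k$ be the distance from $bk/N$ to the nearest integer. We claim that $1-\theta_k\leq(3\alpha_k/\delta_k)^{1/2}$. This is clear if $\delta_k\leq3\alpha_k$. Otherwise $\beta_k\geq\delta_k$ and $1-\alpha_k-\beta_k\geq2\delta_k/3>0$. Then $k\in\Phi$, and
\[ 1-\theta_k\leq\alpha_k/\beta_k+\alpha_k/\beta'_k\leq3\alpha_k/\delta_k<1, \]
which proves the claim. Consequently
\[ \sum_{k=1}^{N-1}\frac{\theta_k}k\geq\log N-\sqrt3\sum_{k=1}^{N-1}(kN)^{-1/2}\,\delta_k^{-1/2}. \]

For odd $q$ let $S_q$ be the set of residues $b$ modulo $q$ such that $b(b+1)$ is a unit. Since $\sum_k(kN)^{-1/2}\leq2$, it suffices to show that for each $k$ the mean of $\delta_k^{-1/2}$ over $b\in S_N$ is $O(1)$.

Write $k/N=k'/q$ in lowest terms, and let $j$ be the number of primes dividing $q$. The fibers of $S_N\to S_q$ have equal size, so we may average over $S_q$. We have $\#S_q\geq3^{-j}q$. The set $k'S_q$ is obtained by removing two residue classes modulo each prime dividing $q$. By inclusion-exclusion, any $\ell$ consecutive integers contain at most $\ell\,\#S_q/q+3^j$ integers whose residue lies in $k'S_q$. So the proportion of $b\in S_q$ with $\delta_k\leq s$ is at most $2s+2\cdot9^j/q$. As $\delta_k\geq1/q$ always, the mean of $\delta_k^{-1/2}$ is at most
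\[ 1+\int_{1/q}^1\left(s+\frac{9^j}q\right)s^{-3/2}\,ds\leq3+\frac{2\cdot9^j}{\sqrt q}. \]
This is bounded, since $9^j/\sqrt q\leq\prod_{p\mid q}9/\sqrt p$ and only finitely many primes contribute a factor larger than $1$.
\end{proof}

Propositions \ref{kappa}, \ref{uP} and \ref{chooseb} together give the desired examples.

\begin{thm}
For every $h\geq2$ there is an integer $b$ such that $u(P)\geq\kappa-O(1/h)$ on the surface $M_b$ of genus $h$.
\end{thm}

This proves Theorem A, except for the failure of $\mu_\Ar<\mu_\hyp$ in genus two.

\section{Random covers}\label{random}

To obtain large area we need surfaces on which both correction terms in Proposition \ref{formula} are small on average. In the notation of Section \ref{upper} we put
\[ Q(x)=\sum_{\gamma\neq1,\ d_\gamma\leq2R}e^{-d_\gamma}. \]

\begin{prop}\label{arealower}
Suppose that the systole and the eigenvalue $\lambda_1$ of $M$ are both at least $\epsilon>0$. Then
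\[ A(M)\geq\pi n-O\left(1+n\int_MQ\,\nu\right), \]
where the implied constant depends only on $\epsilon$.
\end{prop}

\begin{proof}
We have $\sigma_x=k(x,\cdot)\,\nu$, where $k(x,y)$ is the number of geodesic arcs from $x$ to $y$ of length less than $R$. The kernel $k$ is symmetric and has integral $1$ in each variable. Integrating Proposition \ref{formula} against $\nu$ therefore gives
\begin{equation}\label{meanu}
\int_Mu\,\nu=\kappa-\int_M\left(E(\sigma_x)+L(x)\right)\nu(x).
\end{equation}
By (\ref{Lbounds}) and the bound $d_\gamma\geq\epsilon$ we have $L=O(Q)$. By (\ref{energy}) we have
\begin{align*}
E(\sigma_x)=E(\sigma_x-\mu)&\leq2E(\sigma_x-\nu)+2E(\mu-\nu)\\
&\leq\frac1{n\epsilon}\int_M\left(k(x,\cdot)^2+(\mu/\nu)^2\right)\nu .
\end{align*}

The covering $p$ is injective on the disk $|z|<r_0=\tanh(\epsilon/4)$. A holomorphic differential $f\,dz$ of norm one on $M$ thus satisfies $|f(0)|^2\leq1/(\pi r_0^2)$. Choosing an orthonormal basis in which all elements but one vanish at $x$, we find $\mu/\nu\leq r_0^{-2}$.

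Next we have $\int k(x,\cdot)^2\nu=\sum_{\gamma\in\Gamma}\sigma(B\cap\gamma B)$. Let $\gamma\neq1$, and let $o$ be the midpoint of $0$ and $\gamma0$. The identity
\[ \cosh d(z,0)+\cosh d(z,\gamma0)=2\cosh(d_\gamma/2)\cosh d(z,o) \]
shows that $\cosh d(z,o)\leq\cosh R/\cosh(d_\gamma/2)$ on $B\cap\gamma B$. A disk of radius $r$ has area $2\pi(\cosh r-1)$, so $\sigma(B\cap\gamma B)\leq1/\cosh(d_\gamma/2)$. The intersection is empty unless $d_\gamma\leq2R$. In that case the bound is $O(ne^{-d_\gamma})$, because $e^R\leq6n$. We conclude that $E(\sigma_x)=O(1/n+Q(x))$.

The proposition now follows from (\ref{defu}), (\ref{meanu}) and the inequality $e^{2u}\geq1+2u$.
\end{proof}

Fix a surface $M_0=\Gamma_0\backslash\DD$ of genus two, and let $|\gamma|$ be the word length on $\Gamma_0$ for a standard set of generators. A homomorphism $\phi$ from $\Gamma_0$ to the symmetric group on $n$ letters defines an unramified cover $M_\phi\to M_0$ of degree $n$. If it is connected, it has genus $n+1=h$. We choose $\phi$ uniformly at random and write $\EE_n$ for the expectation. Let $\fix_\gamma$ be the number of fixed points of $\phi(\gamma)$. For $\gamma\neq1$ let $\tau(\gamma)$ be the number of pairs $(\delta,j)$ with $\delta\in\Gamma_0$, $j\geq1$ and $\delta^j=\gamma$.

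\begin{thm}\label{mpv}
(Magee-Puder-van Handel) (i) With probability tending to $1$ as $n\to\infty$, the cover $M_\phi$ is connected and $\lambda_1(M_\phi)\geq\min(\lambda_1(M_0),1/8)$.

(ii) There are an integer $C\geq2$ and, for each $\gamma\neq1$, real numbers $a_i(\gamma)$ with $a_0(\gamma)=\tau(\gamma)$, such that
\[ \Big|\,\EE_n\,\fix_\gamma-\sum_{i=0}^{q-1}a_i(\gamma)n^{-i}\Big|\leq(Cq)^{Cq}n^{-q} \]
whenever $q\geq|\gamma|$ and $n\geq Cq^C$.
\end{thm}

This is contained in Theorems 1.2 and 1.7 of \cite{mpv}. Part (i) goes back to \cite{mnp}, and the leading term in (ii) was determined in \cite{mp}, Theorem 1.2. We extract a uniform estimate by the polynomial method of \cite{cgtv} and \cite{mpv}.

\begin{cor}\label{fix}
Let $c>0$. For all sufficiently large $n$ we have $\EE_n\,\fix_\gamma\leq2\tau(\gamma)$ for every $\gamma\neq1$ with $|\gamma|\leq c\log n$.
\end{cor}

\begin{proof}
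Put $q=|\gamma|$, $n_0=(Cq)^C$ and $F(s)=\sum_{i<q}a_i(\gamma)s^{i+1}$. Note that $n_0\geq4q^2$. For integers $j\geq n_0$ we have $|\EE_j\,\fix_\gamma-jF(1/j)|\leq n_0/j$, and hence $|F(1/j)|\leq2$.

Let $\|\cdot\|$ be the supremum norm on $[0,1/n_0]$. Markov's inequality for polynomials gives $\|F'\|\leq2q^2n_0\|F\|$. Each point of the interval lies within $n_0^{-2}$ of one of the points $1/j$. Thus $\|F\|\leq2+\frac12\|F\|$, so that $\|F\|\leq4$ and $\|F''\|\leq16q^4n_0^2$. Taylor's formula yields
\[ |\EE_n\,\fix_\gamma-\tau(\gamma)|\leq9q^4n_0^2/n \]
for $n\geq n_0$. For $q\leq c\log n$ the right hand side tends to zero uniformly.
\end{proof}

Together with (\ref{areaupper}), the next theorem completes the proof of Theorem B.

\begin{thm}
For every sufficiently large $h$ there is a connected unramified cover $M$ of $M_0$ of genus $h$ with $A(M)\geq\pi h-O(\log h)$.
\end{thm}

\begin{proof}
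Implied constants depend only on $M_0$. Choose a fundamental domain for $\Gamma_0$ within distance $D$ of $0$. Put $T=2R+2D=O(\log n)$, and write $\ell(\gamma)=d(0,\gamma0)$ for $\gamma\in\Gamma_0$. A geodesic loop on $M_0$ representing $\gamma$ has exactly $\fix_\gamma$ closed lifts to $M_\phi$. For $z$ in the fundamental domain we have $|d(z,\gamma z)-\ell(\gamma)|\leq2D$. Hence, whenever $M_\phi$ is connected,
\[ n\int_{M_\phi}Q\,\nu\leq e^{2D}\,Y,\qquad Y=\sum_{\gamma\neq1,\ \ell(\gamma)\leq T}\fix_\gamma\,e^{-\ell(\gamma)}. \]
As $\Gamma_0$ is cocompact, the elements in this sum have $|\gamma|=O(\log n)$. So Corollary \ref{fix} applies to all of them.

Suppose that $\delta\in\Gamma_0$ has translation length $l>0$ and that its axis has distance $a$ from $0$. Then
\[ \sinh\frac{\ell(\delta^j)}2=\cosh a\,\sinh\frac{jl}2\geq e^{(j-1)l/2}\sinh\frac{\ell(\delta)}2 . \]
Since $l$ is at least the systole of $M_0$, we get $\ell(\delta^j)\geq\ell(\delta)$ and $\sum_{j\geq1}e^{-\ell(\delta^j)}=O(e^{-\ell(\delta)})$. Comparison of areas shows that there are $O(e^s)$ elements $\delta$ with $\ell(\delta)\leq s$. For large $n$ we therefore have
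\[ \EE_nY\leq2\sum_{\delta\neq1,\ \ell(\delta)\leq T}\ \sum_{j\geq1}e^{-\ell(\delta^j)}=O(T)=O(\log n). \]
Thus $Y=O(\log n)$ with probability at least $1/2$. For large $n$ some $\phi$ satisfies both this bound and the conclusion of Theorem \ref{mpv}(i). The systole of $M_\phi$ is at least that of $M_0$, so Proposition \ref{arealower} gives the result.
\end{proof}

\section{Arithmetic surfaces}\label{arith}

Let $X$ be a smooth projective geometrically connected curve of genus $h\geq2$ with semistable reduction over a number field $K$. Let $\omega$ be the relative dualizing sheaf of its minimal regular model $\mathcal X$; it is the pullback of the dualizing sheaf of the stable model. For an embedding $\iota\colon K\to\cc$ let $u_\iota$ be the function (\ref{defu}) on $X_\iota(\cc)$. In a uniformizing coordinate we have $\|dz\|_\Ar=1/\rho$ and $\|dz\|_\hyp=(1-|z|^2)/2$. So by (\ref{ulocal}) the two metrics on $\omega$ are related by $\|\cdot\|_\hyp=\frac12e^{u_\iota}\|\cdot\|_\Ar$.

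For $P\in X(K)$ we put $\hgt_\hyp(P)=\widehat{\deg}(P^*\bar\omega_\hyp)/[K:\qq]$, and we define $\hgt_\Ar(P)$ likewise. These numbers do not change if $K$ is enlarged, and
\begin{equation}\label{heights}
\hgt_\hyp(P)=\hgt_\Ar(P)+\log2-\frac1{[K:\qq]}\sum_\iota u_\iota(P).
\end{equation}
G. Faltings (\cite{fa}, Theorem 5) proved that
\begin{equation}\label{faltings}
\bar\omega_\Ar^2\geq0,\qquad\hgt_\Ar(P)\geq0 .
\end{equation}

\begin{prop}
The point at infinity $P$ of the curve $y^2-y=x^{2h+1}$ satisfies $\hgt_\hyp(P)\leq\log2$.
\end{prop}

\begin{proof}
In the coordinates $s=1/x$ and $v=y/x^{h+1}$ the equation becomes $v^2-s^{h+1}v=s$, and $P$ is the origin. Let $\mathcal U$ be the smooth locus of this affine model over $\mathcal O_K$. It contains the section $P$, and $dv$ generates $P^*\Omega^1_{\mathcal U/\mathcal O_K}$.

The birational map from $\mathcal U$ to $\mathcal X$ is defined outside finitely many closed points. A birational morphism of regular surfaces has an effective relative canonical divisor. So global sections of $\omega^{\otimes3}$ are regular on $\mathcal U$ in codimension one, and hence everywhere. Since $\omega^{\otimes3}$ is globally generated, we find $P^*\omega\subset\mathcal O_K\,dv$.

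It remains to see that $\|dv\|_\hyp\geq1/2$ at $P$. The map $s$ has degree two, and $0$ is its only branch value in $|s|<1$. Thus $z=\sqrt s$ identifies a neighborhood of $P$ with $\DD$, and $dz=\pm dv$ at $P$. The Schwarz-Pick lemma gives the required inequality.
\end{proof}

The following theorem gives the rest of Theorem C, apart from the example in genus two.

\begin{thm}
We have
\[ \hgt_\hyp(P)\geq\log2-\kappa,\qquad\bar\omega_\hyp^2\geq\bar\omega_\Ar^2+4(h-1)(\log2-\kappa)[K:\qq]. \]
If $h\geq3$ then $\bar\omega_\hyp$ is arithmetically ample on the stable model.
\end{thm}

\begin{proof}
The first inequality follows from (\ref{heights}), (\ref{faltings}) and Theorem \ref{schwarz}. The two metrics have first Chern forms $2n\mu$ and $2n\nu$. Hence
\[ \bar\omega_\hyp^2-\bar\omega_\Ar^2=2n\sum_\iota\int_{X_\iota(\cc)}(\log2-u_\iota)(\mu+\nu), \]
which gives the second inequality. For $h\geq3$ we have $\kappa<\log2$. Then $\bar\omega_\hyp$ has positive curvature, positive self-intersection, and positive degree on every horizontal or vertical curve of the stable model. It is therefore ample by the arithmetic Nakai-Moishezon theorem of S. Zhang \cite{zh}.
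\end{proof}

\section{A Riemann surface of genus two}\label{example}

We finish by computing the hyperbolic height of the point at infinity $P$ on the curve $y^2=x^5-1$. As a local coordinate at $P$ we take $t=x^{-1/2}$.

We first determine $P^*\omega$, over a sufficiently large number field. The given equation has good reduction at all primes not dividing $10$, and there $dt$ is a generator.

At a prime above $2$ we substitute $x=(-4)^{1/5}X$ and $y=\sqrt{-1}(2Y-1)$. This gives $Y^2-Y=X^5$, which has good reduction. The generator $d(X^{-1/2})$ at $P$ is a unit multiple of $2^{1/5}dt$.

At a prime above $5$ let $\zeta$ be a primitive fifth root of unity and put $\varpi=\zeta-1$. The substitution $x=1+\varpi X$, $y=\varpi^{5/2}Y$ gives
\[ Y^2=\prod_{i=0}^4\left(X-\frac{\zeta^i-1}{\zeta-1}\right). \]
The roots are congruent to $0,\ldots,4$ modulo $\varpi$, so this equation has good reduction. The generator $d(X^{-1/2})=\varpi^{1/2}dt$ at $P$ is a unit multiple of $5^{1/8}dt$. Altogether $P^*\omega$ is generated by $2^{1/5}5^{1/8}dt$.

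Next we calculate the hyperbolic metric at $P$. The function $w=x^{-5}=t^{10}$ is a cyclic cover of degree $10$, with ramification indices $10,2,5$ over $0,1,\infty$. By the theory of Schwarz triangle functions \cite{ca}, a uniformizing coordinate centered at $P$ is
\[ z=c_0\,w^{1/10}\,\frac{{}_2F_1\left(\frac15,\frac25;\frac{11}{10};w\right)}{{}_2F_1\left(\frac1{10},\frac3{10};\frac9{10};w\right)} \]
for some $c_0>0$. It maps the upper half plane onto a hyperbolic triangle with angles $\pi/10,\pi/2,\pi/5$. The side joining the first two vertices has length $l$ with $\cosh l=\cos(\pi/5)/\sin(\pi/10)$. Hence $z(1)=\tanh(l/2)=5^{-1/4}$. Gauss's formula for the value of ${}_2F_1$ at $1$ then gives
\[ c_0=5^{-1/4}\,\frac{\Gamma(9/10)^2\,\Gamma(7/10)}{\Gamma(11/10)\,\Gamma(4/5)\,\Gamma(3/5)}\approx0.601 . \]
As $\|dt\|_\hyp=1/(2c_0)$ at $P$, we arrive at
\[ \hgt_\hyp(P)=\log(2c_0)-\tfrac15\log2-\tfrac18\log5=-0.1558\ldots \]
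So $\bar\omega_\hyp$ is not nef, which completes the proof of Theorem C.

The pointed curve is defined over $\qq$, so all the values $u_\iota(P)$ are equal. From (\ref{heights}) and (\ref{faltings}) we obtain $u(P)\geq\log2+0.1558$, that is,
\[ 4\,\frac{\mu_\Ar}{\mu_\hyp}(P)=e^{2u(P)}>5.46 . \]
This is to be compared with the upper bound $C_2=5.88\ldots$. In particular $\mu_\Ar>\mu_\hyp$ at $P$, which completes the proof of Theorem A.

\end{document}
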